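\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ReLU}{\operatorname{ReLU}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Zon}{\textup{\textsc{Zon}}_p}
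\newcommand{\GapZon}{\textup{\textsc{Gap-Zon}}_p}
\newcommand{\LMS}{\textup{\textsc{Log-Max-SAT}}}
\newcommand{\RS}{\textup{\textsc{Ridge Sum}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title{$\ell_p$-Norm Maximization over Zonotopes Is Hard for Log-Max-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cao, Qi, and Wang proved that maximizing a fixed $\ell_p$ norm, $p>1$ rational, over a zonotope is W[1]-hard in the dimension $d$, even for $5$-sparse generators. We strengthen this theorem in two ways. First, the problem is hard for Log-Max-SAT, a W[1]-hard problem that is not known to lie in W[1]. A fixed-parameter algorithm would therefore solve Max-SAT with $N$ variables and unbounded clause width in time $2^{o(N)}$ times a polynomial. Second, W[1]-hardness holds for $2$-sparse generators, which is optimal, and $k$-Clique needs only dimension $k+1$. Both results hold for integer entries written in unary, and both have converses. A $(1-\varepsilon)$-approximation in time $f(d)\poly(L,1/\varepsilon)$, where $L$ is the input length, exists if and only if Max-SAT has such a subexponential algorithm. For any fixed sparsity $s\geq2$, it exists if and only if $\mathrm{FPT}=\mathrm{W}[1]$. The proofs use integer tight frames and towers of number fields. They do not use the Exponential Time Hypothesis.
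\end{abstract}

\section{Introduction}

The columns $a_1,\ldots,a_n$ of a matrix $A\in\Q^{d\times n}$ generate the zonotope $Z(A)\coloneqq A[0,1]^n$. For a fixed rational $p>1$, write $F_p(z)\coloneqq\norm{z}_p^p$ and
\begin{align*}
\OPT_p(A)&\coloneqq\max_{z\in Z(A)}F_p(z)=\max_{x\in\set{0,1}^n}F_p(Ax).
\end{align*}
The two maxima agree because $F_p$ is convex.

\begin{problem}[$\Zon$]
The input is $A\in\Q^{d\times n}$ and a rational $B>0$, of total bit length $L$. Decide whether $\OPT_p(A)\geq B$. The parameter is $d$.
\end{problem}

Listing the vertices of $Z(A)$ solves the problem in polynomial time for each fixed $d$ \cite{ffl05,she20,cqw26}. Whether $d$ can be removed from the exponent was asked in \cite{fghs25}. Several independent papers answered this in 2026 by proving W[1]-hardness \cite{cqw26,dfg26,dj26}. Our starting point is the theorem of Cao, Qi, and Wang. A vector is \emph{$s$-sparse} if it has at most $s$ nonzero entries.

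\begin{theorem}[Theorem 3.5 of \cite{cqw26}]
\label{thm:known}
Let $p>1$ be rational. On matrices with $5$-sparse columns, $\Zon$ is W[1]-hard, and the Exponential Time Hypothesis (ETH) excludes running time $f(d)L^{o(d)}$.
\end{theorem}

Their reduction takes $k$-Multicolored Clique to dimension $2k+1$. For $p=2$, Das et al.\ \cite{dfg26} reach dimension $2k$ with $4$-sparse generators. These results leave open how sparse the generators can be, and whether the problem captures anything harder than Clique. The second question has gained weight since October 2026, when subexponential algorithms for satisfiability with fixed clause width were announced \cite{ope26}; see \cite{chu26,mol26} for accounts. If they are correct, ETH is false and the second half of Theorem~\ref{thm:known} is vacuous. We show that zonotopes also express satisfiability with \emph{unbounded} clause width and very many clauses.

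\begin{problem}[$\LMS$]
The input is a CNF formula $\varphi$ with $N$ variables and encoding length $\abs{\varphi}\geq2$, together with an integer $\tau$. Clauses may have any width and may be repeated. Decide whether some assignment satisfies at least $\tau$ clauses. The parameter is $\lceil N/\log_2\abs{\varphi}\rceil$.
\end{problem}

This is the parameterization that defines the M-hierarchy \cite[Chapter~16]{fg06}. The special case in which all clauses must be satisfied is already W[1]-hard, and it lies in $\mathrm{M}[2]\subseteq\mathrm{W}[2]$. To our knowledge, neither that case nor $\LMS$ is known to lie in W[1].

\begin{theorem}[Hardness, informal version of Theorems~\ref{thm:sparse-hard} and~\ref{thm:maxsat-hard}]
\label{thm:intro-hard}
For every fixed rational $p>1$, the following hold even for integer matrices written in unary.
\begin{enumerate}
\item[(a)] $\Zon$ is $\LMS$-hard. Hence a fixed-parameter algorithm for $\Zon$ would solve Max-SAT in time $2^{o(N)}\poly(\abs{\varphi})$.
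\item[(b)] $\Zon$ is W[1]-hard for $2$-sparse columns, by a polynomial-time reduction from $k$-Multicolored Clique to dimension $k+1$.
\end{enumerate}
\end{theorem}

Part (b) contains Theorem~\ref{thm:known}, and its sparsity cannot be lowered. With $1$-sparse columns the coordinates are independent, and in each of them one takes either all positive or all negative generators.

Both parts identify the right source problem, in the following sense. As in \cite{cqw26}, a \emph{precision-FPTAS} is an algorithm that returns $x\in\set{0,1}^n$ with $\norm{Ax}_p\geq(1-\varepsilon)\OPT_p(A)^{1/p}$ in time $f(d)\poly(L,1/\varepsilon)$. That paper shows that a precision-FPTAS would imply $\mathrm{FPT}=\mathrm{W}[1]$. We determine exactly when one exists.

\begin{theorem}[Equivalences, informal version of Theorems~\ref{thm:equivalence} and~\ref{thm:sparse-equivalence}]
Fix a rational $p>1$ and an integer $s\geq2$.
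\begin{enumerate}
\item[(a)] A precision-FPTAS exists if and only if Max-SAT can be solved in time $2^{o(N)}\poly(\abs{\varphi})$.
\item[(b)] A precision-FPTAS for $s$-sparse columns exists if and only if $\mathrm{FPT}=\mathrm{W}[1]$.
\end{enumerate}
For integer $p$ and unary integer entries, the exact problem $\Zon$ is equivalent to $\LMS$, and its $s$-sparse case is W[1]-complete.
\end{theorem}

Thus a reduction with bounded sparsity and an inverse-polynomial gap, such as the one in \cite{cqw26}, cannot prove Theorem~\ref{thm:intro-hard}(a) unless $\LMS$ is in W[1]. We do not prove W[2]-hardness or M[2]-hardness. Our converses also do not cover the exact problem with long binary entries, which may be harder still.

The proofs pass through one intermediate problem: maximize $\sum_j g_j(\ip{b_j}{y})$ over the integer points $y$ of a box, where the $g_j$ are arbitrary tables. Section~\ref{sec:frame} realizes this problem on a zonotope with one coordinate per variable and one extra coordinate. The generators guess the values of the linear forms, and the equality case of Bessel's inequality forces the guesses to be consistent. Section~\ref{sec:maxsat} represents a whole clause by a single linear form. It uses split primes in towers of number fields, an idea of Saha, Xu, and Ye \cite{sxy26}. Section~\ref{sec:converse} runs both steps backwards.

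\section{Model and Preliminaries}

Throughout, $p=\alpha/\beta>1$ is fixed with $\alpha,\beta$ positive integers, and $q\coloneqq p/(p-1)$. Hidden constants may depend on $p$ and, where relevant, on a fixed sparsity $s$. They never depend on the parameter. The letter $f$ denotes computable functions that may change from line to line. We write $\Z_M$ for $\Z/M\Z$. Hardness and equivalence refer to many-one fpt-reductions \cite{fg06}.

\begin{problem}[$\GapZon$]
The input is an instance $(A,B)$ of $\Zon$ and a positive integer $E$ in unary. Distinguish $\OPT_p(A)\geq B$ from $\OPT_p(A)\leq(1-1/E)B$, given that one of them holds. The parameter is $d$.
\end{problem}

\begin{problem}[$\RS$]
The input consists of positive integers $r,m,T,W$, vectors $b_1,\ldots,b_m\in\Z^r$, tables
\begin{align*}
g_j&:\set{-T_j,\ldots,T_j}\to\set{0,\ldots,W},
&
T_j&\coloneqq T\norm{b_j}_1,
\end{align*}
and a threshold $\tau\in\set{0,\ldots,mW+1}$. All numbers are written in unary, and $S$ denotes the input size. Put
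\begin{align*}
G(y)&\coloneqq\sum_{j=1}^m g_j(\ip{b_j}{y}),
&
G^*&\coloneqq\max_{y\in\set{-T,\ldots,T}^r}G(y).
\end{align*}
Decide whether $G^*\geq\tau$. The parameter is $r$. The instance is \emph{$s$-sparse} if every $b_j$ is.
\end{problem}

We call Max-SAT \emph{subexponential} if it has an algorithm with running time $2^{N/\omega(N)}\poly(\abs{\varphi})$ for some positive, computable, nondecreasing, unbounded function $\omega$. The next fact is standard \cite[Chapter~16]{fg06}. We include its proof.

\begin{proposition}[Subexponential time]
\label{prop:subexp}
$\LMS$ is fixed-parameter tractable if and only if Max-SAT is subexponential.
\end{proposition}
\begin{proof}
Suppose Max-SAT is subexponential, and take an instance with parameter $k$. If $\omega(N)\geq k$, then $2^{N/\omega(N)}\leq\abs{\varphi}$. Otherwise $N$ is bounded by a computable function of $k$. In both cases the running time is $f(k)\poly(\abs{\varphi})$.

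Conversely, suppose $\LMS$ is solvable in time $f(k)\poly(\abs{\varphi})$. Let $\kappa(N)$ be the largest $k\leq N$ such that $f(1),\ldots,f(k)$ are all at most $N$ and are computed within $N$ steps, or $1$ if there is none. This function is nondecreasing and unbounded. Add tautological clauses until $\varphi$ has length at least $2^{N/\kappa(N)}$, and raise $\tau$ accordingly. The parameter is now at most $\kappa(N)$, so the running time is $2^{O(N/\kappa(N))}\poly(\abs{\varphi})$.
\end{proof}

In $k$-Multicolored Clique, the vertices of a graph are partitioned into $k$ classes, and one asks for a clique that meets every class. This problem is W[1]-complete \cite{pie03,fg06}.

We need two results from number theory. The \emph{root discriminant} of a number field $\K$ of degree $\nu$ is $\abs{\disc\K}^{1/\nu}$.

\begin{theorem}[Split towers \cite{hmr21}]
\label{thm:tower}
There are an integer $D\geq1$ and a prime $\varpi$ with the following property. For every power of two $\nu$, there is a totally real number field of degree $\nu$ and root discriminant at most $D$ in which $\varpi$ splits completely.
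\end{theorem}

Indeed, the theorem of Hajir, Maire, and Ramakrishna gives an infinite totally real Galois pro-$2$ extension of $\Q$ with bounded root discriminant and infinitely many completely split primes. This form is recorded in the proof of \cite[Proposition~4]{lpz26}. An infinite pro-$2$ group has open subgroups of every $2$-power index, and their fixed fields are as required. We fix $D$ and $\varpi$ once and for all.

\begin{theorem}[Transference \cite{ban93}]
\label{thm:transference}
For every full-rank lattice in $\R^\nu$, the product of its Euclidean covering radius and the length of a shortest nonzero vector of its dual is at most $\nu/2$.
\end{theorem}

\section{The Tight-Frame Reduction}
\label{sec:frame}

This section reduces $\RS$ with $r$ variables to $\GapZon$ in dimension $d\coloneqq r+1$. We complete the linear forms to a tight frame, use the frame to express $G^*$ as the maximum of a quadratic function of a subset, and then reproduce that function as the second-order term of $F_p$ at the all-ones vector.

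Index the coordinates of $\R^d$ by $0,\ldots,r$, and let $\Pi\coloneqq I-\one\one^\top/d$ be the orthogonal projection onto $\one^\perp$. The \emph{lift} of $b\in\Z^r$ is
\begin{align*}
\widehat b&\coloneqq\Bigl(-\sum_{i=1}^r b_i,\ b_1,\ldots,b_r\Bigr)\in\Z^d\cap\one^\perp.
\end{align*}
Thus $\ip{\widehat b}{x}=\ip{b}{y}$ whenever $y_i=x_i-x_0$ for all $i\in[r]$. An instance of $\RS$ is \emph{tight} if every unit vector $e_1,\ldots,e_r$ occurs among the $b_j$ and $\sum_j\widehat b_j\widehat b_j^{\top}=\lambda\Pi$ for a positive integer $\lambda$.

\begin{lemma}[Frame completion]
\label{lem:completion}
Every instance can be made tight in polynomial time by appending terms whose tables are zero and whose lifts are $2$-sparse. This does not change $G$.
\end{lemma}
\begin{proof}
Let $\Gamma\coloneqq\sum_j\widehat b_j\widehat b_j^\top$ and $\mu\coloneqq1+\max_{i,i'}\abs{\Gamma_{ii'}}\leq S^{O(1)}$. For each pair $0\leq i<i'\leq r$, append $\mu+\Gamma_{ii'}\geq1$ terms with zero table and lift $e_{i'}-e_i$. The pairs with $i=0$ supply the unit vectors. In the new sum of outer products, every off-diagonal entry is $-\mu$ and every row sum is zero. Hence that sum equals $\mu(dI-\one\one^\top)=\mu d\,\Pi$.
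\end{proof}

For a tight instance, let $U\in\Z^{m\times d}$ have rows $\widehat b_j^\top$, and let $\Sigma\coloneqq\prod_{j=1}^m\set{-T_j,\ldots,T_j}$. A point of $\Sigma$ is a guess for the values of all $m$ linear forms.

\begin{lemma}[Integral defect]
\label{lem:defect}
For $u\in\Sigma$, the number $\Delta(u)\coloneqq\lambda\norm{u}_2^2-\norm{U^\top u}_2^2$ is a nonnegative integer. It is zero if and only if there is $y\in\set{-T,\ldots,T}^r$ with $u_j=\ip{b_j}{y}$ for all $j$.
\end{lemma}
\begin{proof}
Integrality is clear. Since $U^\top U=\lambda\Pi$ and $U\Pi=U$, the matrix $P\coloneqq UU^\top/\lambda$ is the orthogonal projection onto the range of $U$. Therefore $\Delta(u)=\lambda\norm{u-Pu}_2^2$. This is nonnegative, and it vanishes exactly when $u=Ux$ for some $x\in\R^d$, that is, when $u_j=\ip{b_j}{y}$ for some $y\in\R^r$ and all $j$. In that case take $j$ with $b_j=e_i$. Then $y_i=u_j$ is an integer of absolute value at most $T_j=T$.
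\end{proof}

\begin{lemma}[Quadratic selection]
\label{lem:quadratic}
Given a tight instance, put $K\coloneqq mW+1$ and $g^0\coloneqq\sum_j g_j(0)$. One can compute in polynomial time a list of items $\iota$, each with a nonzero vector $v_\iota$ of the form $\pm\widehat b_j$ and a positive integer cost $c_\iota\leq S^{O(1)}$, such that
\begin{align*}
\Phi(X)&\coloneqq K\Bigl\lVert\sum_{\iota\in X}v_\iota\Bigr\rVert_2^2-\sum_{\iota\in X}c_\iota
\end{align*}
has maximum $G^*-g^0$ over all sets $X$ of items.
\end{lemma}
\begin{proof}
Define $\kappa_j(t)\coloneqq K\lambda t^2-g_j(t)+g_j(0)$. The items are the triples $\iota=(j,\sigma,t)$ with $j\in[m]$, $\sigma\in\set{\pm1}$, and $1\leq t\leq T_j$. There are none when $b_j=0$. Set
\begin{align*}
v_\iota&\coloneqq\sigma\widehat b_j,
&
c_\iota&\coloneqq\kappa_j(\sigma t)-\kappa_j(\sigma(t-1)).
\end{align*}
The cost differs from $K\lambda(2t-1)$ by at most $W<K$. So for fixed $j$ and $\sigma$, the costs are positive and increase with $t$.

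For a set $X$, let $u_j$ be the sum of the signs of its items with first entry $j$. Then $u\in\Sigma$ and $\sum_{\iota\in X}v_\iota=U^\top u$. The set $X$ contains at least $\abs{u_j}$ items with first entry $j$ and sign $\sign(u_j)$. Hence, among the sets with a given $u\in\Sigma$, the cheapest consists of the items $(j,\sign(u_j),t)$ with $t\leq\abs{u_j}$. Its cost telescopes to $\sum_j\kappa_j(u_j)$. It follows that
\begin{align*}
\max_X\Phi(X)&=\max_{u\in\Sigma}\Bigl(\sum_{j=1}^m g_j(u_j)-K\Delta(u)\Bigr)-g^0.
\end{align*}
By Lemma~\ref{lem:defect}, the points with $\Delta(u)=0$ contribute exactly the values $G(y)\geq0$ to the expression in parentheses. Every other point contributes at most $mW-K<0$.
\end{proof}

Because every $v_\iota$ is orthogonal to $\one$, it has no first-order effect on $F_p$ at $\one$. We can therefore charge its cost by a slight change in one of its own nonzero coordinates. This is why sparsity is preserved.

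\begin{theorem}[Ridge-sum encoder]
\label{thm:encoder}
There is a polynomial-time algorithm that maps an instance of $\RS$ to an instance $(A,B,E)$ of $\GapZon$ with the same answer and dimension $d=r+1$. The entries of $A$ are integers of absolute value $S^{O(1)}$. Each column of $A$ is $2$-sparse or has its support inside the support of some lift $\widehat b_j$.
\end{theorem}
\begin{proof}
Apply Lemmas~\ref{lem:completion} and~\ref{lem:quadratic}. For each item $\iota$, choose a coordinate $i(\iota)$ in the support of $v_\iota$. Fix an integer $C_p\geq p^2$ such that
\begin{align*}
\abs{(1+t)^p-1-pt-\tfrac12p(p-1)t^2}&\leq C_p\abs{t}^3
&&\text{for }\abs{t}\leq\tfrac12.
\end{align*}
Define
\begin{align*}
\gamma&\coloneqq\frac{p-1}{2K},
&
V&\coloneqq\sum_\iota\bigl(\norm{v_\iota}_1+\gamma c_\iota\bigr)\geq1,
&
\Lambda&\coloneqq\left\lceil\max\set{4V,\ 2p,\ \frac{8C_pV^3}{p\gamma}}\right\rceil,
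\end{align*}
and put $\delta\coloneqq1/\Lambda$ and $\eta\coloneqq p\gamma\delta^2$. Both $\Lambda$ and $1/\eta$ are at most $S^{O(1)}$. Let $A_0$ have the columns $e_0,\ldots,e_r$ and, for every item, the column
\begin{align*}
\delta v_\iota-\delta^2\gamma c_\iota e_{i(\iota)}.
\end{align*}
These columns have the claimed supports.

Fix a set $X$ of items, and write $w\coloneqq\sum_{\iota\in X}v_\iota$ and $c\coloneqq\sum_{\iota\in X}c_\iota e_{i(\iota)}$. The columns indexed by $X$ sum to $\zeta\coloneqq\delta w-\delta^2\gamma c$, and $\norm{\zeta}_1\leq\delta V\leq1/4$. Since $\abs{1+\zeta_i}>\abs{\zeta_i}$ for every $i$, the best completion of $X$ selects all of $e_0,\ldots,e_r$. So $\OPT_p(A_0)$ is the maximum of $F_p(\one+\zeta)$ over $X$.

We have
\begin{align*}
\sum_i\zeta_i&=-\delta^2\gamma\sum_{\iota\in X}c_\iota,
&
\abs{\norm{\zeta}_2^2-\delta^2\norm{w}_2^2}&\leq\delta^3V^2,
&
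\sum_i\abs{\zeta_i}^3&\leq\delta^3V^3,
\end{align*}
where the first identity uses $w\perp\one$. Expand $F_p(\one+\zeta)$ coordinatewise and use $\frac12p(p-1)\delta^2=\eta K$. This gives
\begin{align*}
\abs{F_p(\one+\zeta)-d-\eta\Phi(X)}&\leq2C_p\delta^3V^3\leq\frac{\eta}{4}.
\end{align*}
By Lemma~\ref{lem:quadratic}, $\OPT_p(A_0)$ is within $\eta/4$ of $d+\eta(G^*-g^0)$.

Set $B_0\coloneqq d+\eta(\tau-g^0-1/4)$. If $G^*\geq\tau$, then $\OPT_p(A_0)\geq B_0$. If $G^*\leq\tau-1$, then $\OPT_p(A_0)\leq B_0-\eta/2$. Since $\delta\leq1/(2p)$, we have $\eta K\leq1/8$, and hence $\abs{B_0-d}\leq2\eta K\leq1/4$. Thus $E\coloneqq\lceil2(d+1)/\eta\rceil$ satisfies $B_0-\eta/2\leq(1-1/E)B_0$.

Finally, let $\Theta\coloneqq2\beta K\Lambda^2$ and output $A\coloneqq\Theta^\beta A_0$, $B\coloneqq\Theta^\alpha B_0$, and $E$. The matrix $A$ is integral, its entries are polynomially bounded, and $\OPT_p(A)=\Theta^\alpha\OPT_p(A_0)$.
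\end{proof}

The forms $y_i$ and $y_i-y_{i'}$ have $2$-sparse lifts. Once the vertices of a graph are labeled by a Sidon set, these forms suffice to express adjacency.

\begin{theorem}[Hardness at sparsity two]
\label{thm:sparse-hard}
For every fixed rational $p>1$, $k$-Multicolored Clique reduces in polynomial time to $\GapZon$ in dimension $k+1$, with $2$-sparse integer columns written in unary. In particular, $\Zon$ is W[1]-hard on such matrices.
\end{theorem}
\begin{proof}
Let the vertex set be $[N]$, with classes $V_1,\ldots,V_k$. Label the vertex $v$ by $\xi(v)\coloneqq v+2Nv^2$. For $u\neq v$, the difference $\xi(u)-\xi(v)$ determines the ordered pair $(u,v)$. Indeed, its residue modulo $2N$ gives $u-v$, after which we obtain $u^2-v^2$ and hence $u+v$.

Take $r\coloneqq k$, $T\coloneqq\xi(N)$, and $W\coloneqq1$. To the form $y_i$ attach the indicator table of $\xi(V_i)$. To the form $y_i-y_{i'}$, for $i<i'$, attach the indicator table of
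\begin{align*}
\set{\xi(u)-\xi(v):u\in V_i,\ v\in V_{i'},\ uv\text{ is an edge}}.
\end{align*}
All $k+\binom k2$ terms equal $1$ exactly when $y_i=\xi(v_i)$ for pairwise adjacent vertices $v_i\in V_i$. Set $\tau\coloneqq k+\binom k2$ and apply Theorem~\ref{thm:encoder}.
\end{proof}

\section{The Max-SAT Reduction}
\label{sec:maxsat}

To encode a formula, we split its variables into $\ell$ blocks and store each block in one integer. A clause must then be decided by one linear form in these integers, and the integers must have only $O((N/\ell)\log\ell)$ bits. We first build the required encodings of inner products, in both directions, and then apply them to clauses.

\begin{definition}[Inner-product encoding]
Let $\ell\geq2$, and let $R$ and $R'$ be finite commutative rings. An \emph{$\ell$-encoding} of $R$ in $R'$ is a pair of maps $\psi:R\to R'$ and $\chi:R'\to R$ such that
\begin{align*}
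\chi\Bigl(\sum_{i=1}^\ell\psi(x_i)\psi(y_i)\Bigr)&=\sum_{i=1}^\ell x_iy_i
&&\text{for all }x,y\in R^\ell.
\end{align*}
The maps need not be additive. We write $R\preceq R'$ if such a pair exists.
\end{definition}

Encodings can be composed, and they can be applied coordinatewise to products of rings. Ring isomorphisms are encodings, and padding with zeros gives $R\preceq R\times R'$. Lifting residues to $\set{0,\ldots,M-1}$ gives
\begin{align}
\Z_M&\preceq\Z_{M'}&&\text{whenever }M'\geq\ell M^2.
\label{eq:lift}
\end{align}
The next lemma is the analogue of \eqref{eq:lift} in a number field. We write $\Nm$ for the norm of an element or an ideal.

\begin{lemma}[Change of ideal]
\label{lem:ideals}
Let $\K$ be a totally real field of degree $\nu$ and root discriminant at most $D$, with ring of integers $\OO$. If $I$ and $J$ are nonzero ideals of $\OO$ and $\Nm(J)\geq(\ell D^2)^\nu\Nm(I)^2$, then $\OO/I\preceq\OO/J$.
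\end{lemma}
\begin{proof}
Identify $\K$ with its image in $\R^\nu$ under the $\nu$ real embeddings. Then $I$ is a lattice and the standard inner product is the trace form. The dual lattice is the fractional ideal $I^{-1}\mathfrak d^{-1}$, where $\mathfrak d$ is the different. A nonzero element $z$ of the dual satisfies $\abs{\Nm(z)}\geq1/(\Nm(I)D^\nu)$. By the AM--GM inequality, $\norm{z}_2\geq\sqrt\nu/(D\Nm(I)^{1/\nu})$. By Theorem~\ref{thm:transference}, every class $x\in\OO/I$ therefore has a representative $\widetilde x\in\OO$ with
\begin{align*}
\norm{\widetilde x}_2^2&\leq\tfrac14\nu D^2\Nm(I)^{2/\nu}.
\end{align*}
Fix these representatives and put $\psi(x)\coloneqq\widetilde x+J$.

Suppose that $(x,y)$ and $(x',y')$ give the same encoded inner product. Then
\begin{align*}
z&\coloneqq\sum_{i=1}^\ell\widetilde x_i\widetilde y_i-\sum_{i=1}^\ell\widetilde x'_i\widetilde y'_i
\end{align*}
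lies in $J$. Multiplication in $\K$ is coordinatewise in $\R^\nu$, so Cauchy--Schwarz gives $\norm{z}_1\leq\frac12\nu\ell D^2\Nm(I)^{2/\nu}$. By AM--GM,
\begin{align*}
\abs{\Nm(z)}&\leq(\norm{z}_1/\nu)^\nu<(\ell D^2)^\nu\Nm(I)^2\leq\Nm(J).
\end{align*}
Nonzero elements of $J$ have absolute norm at least $\Nm(J)$, so $z=0$. Thus the encoded inner product determines the inner product modulo $I$. This defines $\chi$ on the values that occur, and we set $\chi\coloneqq0$ elsewhere.
\end{proof}

From now on, $Q=Q(\ell)$ is the least power of $\varpi$ that is at least $(\ell D^2)^2$. Note that $\ell<Q\leq\ell^{O(1)}$ and $Q\geq4$.

\begin{lemma}[Existence in both directions]
\label{lem:existence}
For all $h\geq1$ and $M\geq2$,
\begin{align*}
\Z_Q^h&\preceq\Z_{Q^{6h}},
&
\Z_M&\preceq\Z_Q^{24\lceil\log_QM\rceil}.
\end{align*}
\end{lemma}
\begin{proof}
Consider a field of degree $\nu$ from Theorem~\ref{thm:tower}, and let $\mathfrak p$ be a prime ideal above $\varpi$. Complete splitting gives $\OO/\mathfrak p^t\cong\Z_{\varpi^t}$ for every $t\geq1$ and, by the Chinese remainder theorem, $\OO/Q\OO\cong\Z_Q^\nu$. Also $(\ell D^2)^\nu\leq Q^{\nu/2}$.

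For the first claim, choose $\nu\in[h,2h)$. Let $I\coloneqq Q\OO$, and let $J$ be the power of $\mathfrak p$ of norm $Q^{6h}\geq Q^{\nu/2}Q^{2\nu}$. Lemma~\ref{lem:ideals} gives $\Z_Q^h\preceq\Z_Q^\nu\preceq\Z_{Q^{6h}}$.

For the second, put $u\coloneqq\lceil\log_QM\rceil$ and choose $\nu\in[12u,24u)$. Let $I$ be the power of $\mathfrak p$ of norm $Q^{3u}\geq\ell M^2$, and let $J\coloneqq Q\OO$. Then $\Nm(J)=Q^\nu\geq Q^{\nu/2}\Nm(I)^2$. So \eqref{eq:lift} and Lemma~\ref{lem:ideals} give $\Z_M\preceq\Z_{Q^{3u}}\preceq\Z_Q^\nu\preceq\Z_Q^{24u}$.
\end{proof}

The algorithms never construct a number field. They break a ring into very small factors and find encodings of those factors by exhaustive search, in the manner of \cite{che20}.

\begin{lemma}[Construction in both directions]
\label{lem:construction}
Let $\ell\geq2$ be given.
\begin{enumerate}
\item[(a)] Given $h\geq1$, one can compute $M\leq Q^{O(h)}$ and the tables of an $\ell$-encoding of $\Z_Q^h$ in $\Z_M$ in time $f(\ell)Q^{O(h)}$.
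\item[(b)] Given $M\geq Q$, one can compute $h$ with $Q^h\leq M^{O(1)}$ and the tables of an $\ell$-encoding of $\Z_M$ in $\Z_Q^h$ in time $f(\ell)M^{O(1)}$.
\end{enumerate}
The hidden constants are absolute.
\end{lemma}
\begin{proof}
Suppose that $R\preceq R'$, where $\abs{R}\geq\ell$ and $\abs{R'}\leq\abs{R}^{O(1)}$. We can find an encoding by trying all $\abs{R'}^{\abs{R}}$ maps $\psi$ against all $\abs{R}^{2\ell}$ pairs $(x,y)$. This search takes time $2^{O(\abs{R}^2)}$. We also use that the $i$th prime is at most $i^2$ for $i\geq2$.

(a) If $h<Q^4$, search directly for the first encoding of Lemma~\ref{lem:existence}, in time $f(\ell)$. Otherwise put $h_0\coloneqq\lfloor\frac14\log_Qh\rfloor\geq1$, so that $Q^{4h_0}\leq h\leq Q^{8h_0}$. The search finds an encoding of $\Z_Q^{h_0}$ in $\Z_{Q^{6h_0}}$ in time $2^{O(\sqrt h)}$. Let $t\coloneqq\lceil h/h_0\rceil$, and let $P_1,\ldots,P_t$ be the first $t$ primes above $Q^{13h_0}\geq\ell(Q^{6h_0})^2$. They are among the first $2Q^{13h_0}$ primes, so each is $Q^{O(h_0)}$. Their product $M$ is therefore $Q^{O(h)}$. By \eqref{eq:lift} and Chinese remaindering,
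\begin{align*}
\Z_Q^h&\preceq\bigl(\Z_Q^{h_0}\bigr)^t\preceq\bigl(\Z_{Q^{6h_0}}\bigr)^t\preceq\prod_{i=1}^t\Z_{P_i}\cong\Z_M.
\end{align*}
Each step can be tabulated in time $Q^{O(h)}$.

(b) We use the following splitting step. Given $M\geq Q$, take consecutive primes above $Q$ until their product first reaches $\ell M^2\leq M^3$. There are at most $\lceil3\log_2M\rceil$ of them, so each is at most $(Q+\lceil3\log_2M\rceil)^2\leq M^4$. Their product is at most $M^7$. By \eqref{eq:lift} and Chinese remaindering, $\Z_M$ has an explicit encoding in the product of the corresponding prime fields.

Apply this step to $M$, and then apply it again to each resulting prime. We obtain an explicit encoding of $\Z_M$ in $\prod_i\Z_{P_i}$, where the $P_i$ are primes, possibly repeated, with
\begin{align*}
Q&<P_i\leq O\bigl((Q+\log\log M)^2\bigr),
&
\prod_iP_i&\leq M^{49}.
\end{align*}
By Lemma~\ref{lem:existence}, $\Z_{P_i}\preceq\Z_Q^{h_i}$ for $h_i\coloneqq24\lceil\log_QP_i\rceil$, and $Q^{h_i}\leq P_i^{48}$. The search finds this encoding in time
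\begin{align*}
2^{O(P_i^2)}&\leq2^{O(Q^4)}\,2^{O((\log\log M)^4)}\leq f(\ell)M.
\end{align*}
Put $h\coloneqq\sum_ih_i$. Then $Q^h\leq M^{O(1)}$, and the composed maps can be tabulated in time $M^{O(1)}$.
\end{proof}

\begin{theorem}[Max-SAT hardness]
\label{thm:maxsat-hard}
Fix a rational $p>1$. Given a Max-SAT instance $(\varphi,\tau)$ with $N$ variables and an integer $\ell\geq2$, one can construct an instance of $\GapZon$ with the same answer, dimension $\ell+1$, and integer entries. Its size, with the entries written in unary, is at most
\begin{align*}
\abs{\varphi}^{O(1)}\ell^{O(1+N/\ell)},
\end{align*}
and the construction takes at most $f(\ell)$ times as many steps. Consequently, $\GapZon$ and $\Zon$ are $\LMS$-hard, even for unary integer entries. If either is fixed-parameter tractable, then Max-SAT is subexponential.
\end{theorem}
\begin{proof}
Let $\varphi$ have $m$ clauses. We may assume $0\leq\tau\leq m$. After adding dummy variables, split the variables into $\ell$ blocks of size $\lceil N/\ell\rceil$. Put $h\coloneqq2\lceil N/\ell\rceil$ and number the literals of each block by $[h]$. An assignment $x_i$ to block $i$ has a vector $\operatorname{lit}(x_i)\in\set{0,1}^h$ that marks its true literals. For a clause $C$, let $c_{C,i}\in\set{0,1}^h$ mark the literals of block $i$ that occur in $C$. View these vectors as elements of the ring $\Z_Q^h$. Each coordinate of
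\begin{align*}
\sum_{i=1}^\ell c_{C,i}\cdot\operatorname{lit}(x_i)
\end{align*}
counts at most $\ell<Q$ true literals of $C$. So this ring element is zero if and only if $C$ is false.

Compute an encoding $(\psi,\chi)$ of $\Z_Q^h$ in $\Z_M$ by Lemma~\ref{lem:construction}(a), and regard the values of $\psi$ as integers in $[0,M)$. Build an instance of $\RS$ with $r\coloneqq\ell$, $T\coloneqq M$, and two kinds of terms.
\begin{itemize}
\item For each block $i$, the form $y_i$ has table value $m+1$ on the integers $\psi(\operatorname{lit}(x_i))$ and $0$ elsewhere.
\item For each clause $C$, the form $\sum_i\psi(c_{C,i})y_i$ has table value $1$ on the integers $t$ with $\chi(t\bmod M)\neq0$ and $0$ elsewhere.
\end{itemize}
If $y_i=\psi(\operatorname{lit}(x_i))$ for all $i$, then $G(y)$ equals $\ell(m+1)$ plus the number of clauses that $x$ satisfies. For every other $y$, we have $G(y)\leq(\ell-1)(m+1)+m<\ell(m+1)$. Thus the threshold $\ell(m+1)+\tau$ gives an equivalent instance. Its size is polynomial in $m$, $\ell$, and $M\leq\ell^{O(1+N/\ell)}$. Theorem~\ref{thm:encoder} completes the construction.

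If $N\leq k\log_2\abs{\varphi}$, take $\ell\coloneqq2+\lceil k\log_2k\rceil$. Then $k\log_2\ell=O(\ell)$, so $\ell^{N/\ell}\leq\abs{\varphi}^{O(1)}$, and the construction is an fpt-reduction. The last claim follows from Proposition~\ref{prop:subexp}.
\end{proof}

The same reduction constrains the exponent of an XP algorithm.

\begin{corollary}[Exponent bound]
Suppose that $\Zon$ can be solved in time $f(d)L^{\theta(d)}$ with $\theta(d)=o(d/\log d)$. Then for every $\varepsilon>0$ there is $\delta>0$ such that Max-SAT on formulas of length at most $2^{\delta N}$, and of any clause width, can be solved in time $O(2^{\varepsilon N})$.
\end{corollary}
\begin{proof}
Fix $\ell$ and put $\delta\coloneqq1/\ell$. Theorem~\ref{thm:maxsat-hard} produces an instance with $L\leq\ell^{O(1+N/\ell)}$. Up to a factor depending only on $\ell$, the total running time is $2^{cN}$ with $c=O\bigl((1+\theta(\ell+1))(\log\ell)/\ell\bigr)$. This is below $\varepsilon$ for large $\ell$.
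\end{proof}

\section{The Precision Equivalence}
\label{sec:converse}

We now prove the converses. Convex duality turns the zonotope problem into $\RS$. The second encoding of Lemma~\ref{lem:construction} then turns $\RS$ into a formula, while a sparse instance can be turned into a graph.

\begin{lemma}[Discretized dual]
\label{lem:dual}
Given $A\neq0$ and a rational $\varepsilon\in(0,1/2)$, one can compute in time $\poly(L,1/\varepsilon)$ a $\RS$ objective $G$ with $r=d$ and rationals $\theta_0$ and $\theta_1>0$ such that
\begin{align*}
\abs{\theta_1(G^*-\theta_0)-\OPT_p(A)}&\leq\varepsilon\OPT_p(A).
\end{align*}
From any maximizer of $G$, one can compute in polynomial time $x\in\set{0,1}^n$ with $F_p(Ax)\geq(1-\varepsilon)\OPT_p(A)$. If the columns of $A$ are $s$-sparse, then so is $G$. In particular, $\GapZon$ reduces in polynomial time to $\RS$, preserving the parameter and the sparsity.
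\end{lemma}
\begin{proof}
Put $H\coloneqq2^\beta$. Multiply $A$ by an integer power of $H$ so that its largest absolute entry lies in $[1,H)$. This scales $F_p$ by a known rational, which we absorb into $\theta_1$. Now $\OPT_p(A)\geq1$. Define
\begin{align*}
\Psi(y)&\coloneqq p\Bigl(\sum_{j=1}^n\ReLU(\ip{a_j}{y})-\frac1q\sum_{i=1}^d\abs{y_i}^q\Bigr),
\end{align*}
where $\ReLU(t)\coloneqq\max\set{0,t}$. Let $x(y)\in\set{0,1}^n$ mark the indices $j$ with $\ip{a_j}{y}>0$. The first sum equals $\ip{Ax(y)}{y}$, so Young's inequality gives
\begin{align}
\Psi(y)&\leq F_p(Ax(y))\leq\OPT_p(A).
\label{eq:young}
\end{align}
Let $z$ be an optimal subset sum and set $y^*_i\coloneqq\sign(z_i)\abs{z_i}^{p-1}$. The first sum at $y^*$ is at least $\ip{z}{y^*}=F_p(z)=\norm{y^*}_q^q$. Hence $\Psi(y^*)=\OPT_p(A)$. Moreover, $\norm{y^*}_\infty\leq Y\coloneqq(Hn)^{\lceil p\rceil}$.

Put $M\coloneqq\lceil4pd(HnY+Y^{\lceil q\rceil})/\varepsilon\rceil$ and $T\coloneqq MY$. Let $b_j$ be $Ma_j$ with each entry rounded toward zero, and give this form the table $\ReLU$. For $\abs{t}\leq T$, compute by bisection a nonnegative integer $\phi(t)$ within $1$ of $M^2\abs{t/M}^q/q$. Let $W_0\coloneqq\max_t\phi(t)$, and give each form $y_i$ the table $W_0-\phi$. This defines $G$, and all its numbers are $\poly(n,d,1/\varepsilon)$. Set $\theta_0\coloneqq dW_0$ and $\theta_1\coloneqq p/M^2$.

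For an integer point $y$ of the box, $\abs{\ip{b_j-Ma_j}{y}}\leq dMY$. Therefore
\begin{align*}
\abs{\theta_1(G(y)-\theta_0)-\Psi(y/M)}&\leq\frac{p(ndMY+d)}{M^2}\leq\frac\varepsilon4.
\end{align*}
On $[-Y,Y]^d$, the function $\Psi$ has Lipschitz constant at most $pd(Hn+Y^{q-1})$ with respect to $\ell_\infty$. Rounding $My^*$ toward zero thus gives an integer point $y$ with $\Psi(y/M)\geq\OPT_p(A)-\varepsilon/4$. Together with \eqref{eq:young}, this shows
\begin{align*}
\OPT_p(A)-\frac\varepsilon2&\leq\theta_1(G^*-\theta_0)\leq\OPT_p(A)+\frac\varepsilon4.
\end{align*}
If $y$ maximizes $G$, then $F_p(Ax(y/M))\geq\Psi(y/M)\geq\OPT_p(A)-3\varepsilon/4$. Since $\OPT_p(A)\geq1$, both approximation claims follow.

Finally, let $(A,B,E)$ be an instance of $\GapZon$. If $A=0$, the answer is no. Otherwise take $\varepsilon\coloneqq1/(4E)$. The quantity $\theta_1(G^*-\theta_0)$ is at least $(1-\varepsilon)B$ on yes-instances, and at most $(1+\varepsilon)(1-4\varepsilon)B<(1-\varepsilon)B$ on no-instances. Take $\tau\coloneqq\lceil\theta_0+(1-\varepsilon)B/\theta_1\rceil$, truncated to the allowed range.
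\end{proof}

\begin{lemma}[From ridge sums to clauses]
\label{lem:to-clauses}
$\RS$ fpt-reduces to $\LMS$.
\end{lemma}
\begin{proof}
We may assume $r\geq2$. Put $\ell\coloneqq r$ and $M\coloneqq\max\set{Q,2S+1}$. Every value $\ip{b_j}{y}$ has absolute value at most $T_j\leq S$, so it is determined by its residue modulo $M$. By Lemma~\ref{lem:construction}(b), compute an encoding $(\psi,\chi)$ of $\Z_M$ in $\Z_Q^h$ with $Q^h\leq M^{O(1)}$. For $y\in\Z^r$ and a position $\rho\in[h]$, define
\begin{align*}
y^{(\rho)}&\coloneqq\bigl(\psi(y_1\bmod M)_\rho,\ldots,\psi(y_r\bmod M)_\rho\bigr)\in\Z_Q^r.
\end{align*}
The encoding property says that $\chi$ maps the word $\bigl(\ip{b_j^{(\rho)}}{y^{(\rho)}}\bigr)_{\rho\in[h]}$ to $\ip{b_j}{y}\bmod M$.

Introduce Boolean variables $X_{\rho,a,v}$ for $\rho\in[h]$, $a\in\Z_Q^r$, and $v\in\Z_Q$. Their number is $hQ^{r+1}\leq f(r)\log_2S$. A point $y$ of the box \emph{induces} the assignment in which $X_{\rho,a,v}$ is true exactly when $\ip{a}{y^{(\rho)}}=v$. The formula has three kinds of clauses.
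\begin{enumerate}
\item For each $\rho$, call an assignment to the $Q^{r+1}$ variables $X_{\rho,a,v}$ \emph{linear} if there is $z_\rho\in\Z_Q^r$ such that $X_{\rho,a,v}$ is true exactly when $\ip{a}{z_\rho}=v$. For each assignment to these variables that is not linear, include the clause that excludes it.
\item For each $i\in[r]$ and each word $u\in\Z_Q^h$ outside $\set{\psi(t\bmod M):\abs{t}\leq T}$, include the clause $\bigvee_\rho\neg X_{\rho,e_i,u_\rho}$.
\item For each $j\in[m]$ and each word $u\in\Z_Q^h$ such that $\chi(u)=t\bmod M$ for some integer $t$ with $\abs{t}\leq T_j$, include $W-g_j(t)$ copies of the clause $\bigvee_\rho\neg X_{\rho,b_j^{(\rho)},u_\rho}$.
\end{enumerate}
Repeat each clause of the first two kinds $mW+1$ times.

An assignment satisfies the first kind exactly when it is described by vectors $z_1,\ldots,z_h$. It then satisfies the second kind exactly when, for each $i$, the word $((z_\rho)_i)_{\rho\in[h]}$ equals $\psi(y_i\bmod M)$ for some integer $\abs{y_i}\leq T$. So the assignments that satisfy both kinds are the induced ones, and any other assignment falsifies more than $mW$ clauses.

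Under the assignment induced by $y$, a clause of the third kind indexed by $(j,u)$ is false if and only if $u_\rho=\ip{b_j^{(\rho)}}{y^{(\rho)}}$ for all $\rho$. For each $j$ there is one such word, and it has $t=\ip{b_j}{y}$. Hence exactly $mW-G(y)$ clauses are false. We conclude that $G^*\geq\tau$ if and only if some assignment falsifies at most $mW-\tau$ clauses.

The formula is built in time $f(r)S^{O(1)}$. After we pad it with tautologies to length at least $S$, its parameter is at most $f(r)$.
\end{proof}

\begin{lemma}[From sparse ridge sums to cliques]
\label{lem:to-clique}
For fixed $s$, the $s$-sparse case of $\RS$ fpt-reduces to Multicolored Clique. Moreover, if $k$-Multicolored Clique on $N$ vertices can be solved in time $f(k)N^{o(k)}$, then the $2$-sparse case can be solved in time $f(r)S^{o(r)}$.
\end{lemma}
\begin{proof}
Let $I_1,\ldots,I_k$ be the distinct supports of the vectors $b_j$, so $k\leq(r+1)^s$. Let $G_i$ be the sum of the terms with support $I_i$. Color class $i$ consists of the triples $(z,\sigma,\sigma')$ with $z\in\set{-T,\ldots,T}^{I_i}$, $\sigma,\sigma'\in\set{0,\ldots,mW}$, and $\sigma'=\sigma+G_i(z)$. We require $\sigma=0$ in the first class and $\sigma'\geq\tau$ in the last. Two triples from different classes are adjacent if they agree on their common variables and, when the classes are consecutive, $\sigma'$ of the earlier triple equals $\sigma$ of the later one. The graph has polynomial size. A multicolored clique describes a point $y$ together with the partial sums of $G(y)$, so one exists if and only if $G^*\geq\tau$.

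For the second claim, let the clique algorithm have exponent $\theta(k)=o(k)$, and assume $r\geq2$. Put $k\coloneqq\lceil r^{1/3}\rceil$ and split the variables into $k$ groups of size at most $\lceil r/k\rceil$. Assign each term to a pair of groups that contains its support, so that $G=\sum_{i<i'}G_{ii'}$. Enumerate all tuples $(t_{ii'})$ with entries in $\set{0,\ldots,mW}$ and sum at least $\tau$. For each tuple, let class $i$ consist of the assignments to group $i$, and join two assignments when $G_{ii'}$ takes the value $t_{ii'}$ on them. Then $G^*\geq\tau$ if and only if one of these graphs has a multicolored clique. There are $S^{O(k^2)}$ graphs, each with $S^{O(r/k)}$ vertices. The total exponent of $S$ is $O\bigl(k^2+(1+\theta(k))r/k\bigr)=o(r)$.
\end{proof}

It remains to connect the gap problem with approximation and with the exact problem.

\begin{lemma}[Search and exact versions]
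\label{lem:versions}
The following statements hold for unrestricted instances. They also hold when all problems are restricted to $s$-sparse instances.
\begin{enumerate}
\item[(a)] If a precision-FPTAS exists, then $\GapZon$ is fixed-parameter tractable.
\item[(b)] If $\RS$ is fixed-parameter tractable, then a precision-FPTAS exists.
\item[(c)] For integer $p$, the problem $\Zon$ with unary integer entries reduces in polynomial time to $\GapZon$ with the same matrix.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Run the scheme with $\varepsilon\coloneqq1/(4pE)$. By Bernoulli's inequality, its output satisfies $F_p(Ax)\geq(1-1/(4E))B$ on yes-instances. On no-instances, $F_p(Ax)\leq(1-1/E)B$. Evaluating $F_p(Ax)$ to within $B/(4E)$ by bisection separates the two cases.

(b) Find $G^*$ by trying all thresholds. To test whether some maximizer has prescribed first $i$ coordinates, add for each of them a term that pays the bonus $mW+1$ at the prescribed value, and ask whether the new optimum reaches $G^*+i(mW+1)$. Fixing one coordinate at a time finds a maximizer with polynomially many tests of polynomial size. Now apply Lemma~\ref{lem:dual}, and note that $(1-\varepsilon)^{1/p}\geq1-\varepsilon$.

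(c) Here $\OPT_p(A)$ is an integer of size at most $d(n\max_{i,j}\abs{A_{ij}})^p$, which is polynomial in the input size. If $B$ exceeds this bound, the answer is no. Otherwise use the threshold $\lceil B\rceil$ and $E\coloneqq\lceil B\rceil$.
\end{proof}

\begin{theorem}[Equivalence with Max-SAT]
\label{thm:equivalence}
For every fixed rational $p>1$, the problems $\GapZon$, $\RS$, and $\LMS$ are equivalent. For integer $p$, so is $\Zon$ with unary integer entries. A precision-FPTAS exists if and only if Max-SAT is subexponential.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:maxsat-hard}, Lemma~\ref{lem:dual}, and Lemma~\ref{lem:to-clauses} give the cycle of reductions
\begin{align*}
\LMS&\longrightarrow\GapZon\longrightarrow\RS\longrightarrow\LMS.
\end{align*}
The first reduction produces unary integer entries, so Lemma~\ref{lem:versions}(c) places the exact problem in the cycle. The last claim follows from Lemma~\ref{lem:versions}(a,b) and Proposition~\ref{prop:subexp}.
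\end{proof}

\begin{theorem}[Equivalence with Clique]
\label{thm:sparse-equivalence}
Fix a rational $p>1$ and an integer $s\geq2$. On $s$-sparse columns, $\GapZon$ is equivalent to Multicolored Clique, and a precision-FPTAS exists if and only if $\mathrm{FPT}=\mathrm{W}[1]$. For integer $p$, $\Zon$ on $s$-sparse unary integer columns is W[1]-complete. Finally, $\GapZon$ on $2$-sparse columns can be solved in time $f(d)(L+E)^{o(d)}$ if and only if $k$-Multicolored Clique on $N$ vertices can be solved in time $f(k)N^{o(k)}$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:sparse-hard} reduces Multicolored Clique to the $2$-sparse gap problem with unary integer entries. Lemmas~\ref{lem:dual} and~\ref{lem:to-clique} reduce the $s$-sparse gap problem back to Multicolored Clique. Lemma~\ref{lem:versions} then gives the claims about approximation and about the exact problem. For the last claim, Theorem~\ref{thm:sparse-hard} and Lemma~\ref{lem:dual} run in polynomial time, with $d=k+1$ and $r=d$ respectively. Combine them with the second part of Lemma~\ref{lem:to-clique}.
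\end{proof}

\section{Consequences for Convex ReLU Networks}

The matrix $A$ also describes the two-layer network $f_A(u)\coloneqq\sum_{j=1}^n\ReLU(\ip{a_j}{u})$, which has zero biases and unit output weights. Let $\Lip_q(f_A)$ be its Lipschitz constant with respect to the $\ell_q$ norm on inputs.

\begin{proposition}[Support-function duality, Section~2 of \cite{fghs25}]
\label{prop:relu}
For every $A$, we have $\Lip_q(f_A)^p=\OPT_p(A)$.
\end{proposition}

\begin{corollary}[Lipschitz constants]
Fix a rational $q>1$, and take the input dimension as the parameter. Deciding whether $\Lip_q(f_A)^p\geq B$ is $\LMS$-hard. It is W[1]-hard even if every hidden unit reads at most two inputs. Both statements hold for unary integer weights. The constant $\Lip_q(f_A)$ can be approximated within a factor $1\pm\varepsilon$ in time $f(d)\poly(L,1/\varepsilon)$ if and only if Max-SAT is subexponential.
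\end{corollary}
\begin{proof}
By Proposition~\ref{prop:relu}, the hardness claims restate Theorems~\ref{thm:maxsat-hard} and~\ref{thm:sparse-hard}. A precision-FPTAS yields an approximation of the value, and an approximation of the value decides $\GapZon$. So the last claim follows from Theorem~\ref{thm:equivalence}.
\end{proof}

\section{Related Work}

\paragraph{Hardness of norm maximization.}
Knauer, K\"onig, and Werner \cite{kkw15} proved W[1]-hardness for polytopes given by halfspaces. For zonotopes, W[1]-hardness of containment is due to \cite{fghs26}, and that of norm maximization to \cite{cqw26,dfg26,dj26}. Dewasurendra and Jayawardhana \cite{dj26} treat $p=2$ with $9$-sparse generators, and \cite{dfg26} reports a further independent proof for $p=2$. As observed in \cite{dfg26}, all of these norm-maximization proofs encode choices by points on planar circles. The frame construction of Section~\ref{sec:frame} replaces that device and needs one dimension per choice.

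Second-order expansion of $F_p$ is not new. It controls the perturbations in \cite{cqw26}, and Das et al.\ \cite{dfg26} use a Taylor expansion to pass from $p=2$ to general $p$ while doubling the dimension. Enforcing linear equations through a sum of squares is a familiar step; see \cite{alw14} for an example in parameterized complexity. Sidon labelings are classical.

\paragraph{Encodings of inner products.}
Splitting the variables of a formula into blocks follows Williams \cite{wil05}. Reductions from Boolean orthogonality to low-dimensional integer inner products were developed by Williams \cite{wil18} and Chen \cite{che20}, the latter by Chinese remaindering. Saha, Xu, and Ye \cite{sxy26} brought split primes in towers of number fields to this question, following the disproof of the unit distance conjecture. They encode $\ell$ blocks of $h$ bits using $O(1)$ integers of size $\ell^{O(h\sqrt\ell)}$ per block, and they derive lower bounds for Furthest Pair and related problems. The idea behind Lemma~\ref{lem:construction}(a) is theirs. Our version has a different proof and uses one integer of size $\ell^{O(h)}$ per block.

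The equivalence in Theorem~\ref{thm:equivalence} also needs the opposite direction, Lemma~\ref{lem:construction}(b), which we have not seen stated. The two directions are analogues over the integers of multiplication-friendly embeddings and their reverses, which are built from function fields \cite{cc88,ccxy18}.

\paragraph{Approximation.}
The notion of a precision-FPTAS comes from \cite{cqw26}, where a deterministic algorithm with running time $f(d)\varepsilon^{-(d-1)/2}\poly(L,\log(1/\varepsilon))$ is also given. That paper and, for $p=2$, \cite{dj26} rule out polynomial dependence on $1/\varepsilon$ unless $\mathrm{FPT}=\mathrm{W}[1]$. Theorem~\ref{thm:sparse-equivalence} shows that this assumption is necessary for the sparse instances they construct. Theorem~\ref{thm:equivalence} gives the corresponding necessary and sufficient assumption for arbitrary generators.

\end{document}
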